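\documentclass[11pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollaryx}[theoremx]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definitionx}{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}^2}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Mb}{M^{\mathrm{b}}}
\newcommand{\Md}{M^{\mathrm{d}}}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
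\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\colim}{colim}

\title{An elementary proof that the counts in two-parameter persistence agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Br\"ustle, Oudot, Scoccola, and Thomas proved that, for a representation $M$ of a finite two-dimensional grid, the integer $\dim M-\dim \x M-\dim \y M+\dim \x\y M$ equals the number of birth-curves, the number of death-curves, and the signed number of bars in each of five generalizations of the barcode.
Their proof uses the homotopy theory of posets and the classification of modules over string algebras.
We give a short, self-contained proof by linear algebra.
On a spread, the formula counts bottom-right corners, and there is exactly one.
From a module annihilated by $\x\y$, a curve can be split off by one walk through the support and back.
\end{abstract}

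\maketitle

\section{Introduction}

\subsection{Context}
A finite dimensional persistence module in one parameter is a direct sum of bars, and the number of bars is one of its basic invariants.
In two parameters there is no such decomposition, and there are two kinds of substitute whose members one can count.
See \cite{BBS} for a survey.

\subsubsection*{Signed invariants}
The first kind replaces a module by an integer combination of connected convex sets, called spreads.
Examples are the generalized persistence diagram \cite{KM}, the signed barcode \cite{BOO}, the minimal rank decomposition by hooks \cite{BOOS}, the interval Euler characteristic \cite{EK}, and the interval-decomposable replacements \cite{AENY}.
Adding up the coefficients turns each of these into a count.

\subsubsection*{End-curves}
The second kind is due to Br\"ustle, Oudot, Scoccola, and Thomas \cite{BOST}.
For a bigraded $\kk[\x,\y]$-module, the indecomposable summands of the cokernel and of the kernel of $\x\y$ are supported on lattice paths.
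These paths are the birth-curves and the death-curves of the module.

\subsection{Problem statement and short summary of contributions}
Theorem~A of \cite{BOST} says that all seven counts are given by one formula, which involves only the ranks of $\x$, $\y$, and $\x\y$.
This suggests a question:

\smallskip
\emph{Can the equality of the counts be proved by linear algebra alone?}
\smallskip

\noindent
We show that it can, starting from the definitions, and including the fact that the counts are well defined.
No result from the literature is assumed in the proof.

\subsection{Main results}
Let $\G$ be a finite two-dimensional grid and $\kk$ any field.

\begin{definitionx}[\cite{BOST}]
For a finite dimensional bigraded $\kk[\x,\y]$-module $M$, put
\[
\N^2(M)=\dim M-\dim \x M-\dim \y M+\dim \x\y M .
\]
This is the \emph{two-parameter count} of $M$.
\end{definitionx}

The other counts in the following statement are defined in Section~\ref{sec:counts}.

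\begin{theoremx}[{\cite[Theorem~A]{BOST}}]\label{thm:main}
The following functions $\rep(\G)\to\Z$ are equal:
\[
\N^2=\N^{\mathrm{gen.pers.diag.}}=\N^{\mathrm{sign.barc.}}=\N^{\mathrm{hook.dec.}}
=\N^{\mathrm{int.Eul.char.}}=\N^{\mathrm{int.dec.repl.}}=\N^{\mathrm{Bth}}=\N^{\mathrm{Dth}}.
\]
\end{theoremx}

We also recover the universal property \cite[Corollary~4.8]{BOST}.
An \emph{additive invariant} is a function from isomorphism classes to an Abelian group that takes direct sums to sums.

\begin{corollaryx}\label{cor:universal}
Let $\alpha$ be an additive invariant on $\rep(\G)$ that determines $\N^2$.
If $\alpha(M)=\sum_I c_I\,\alpha(\kk_I)$, with the $I$ spreads and the $c_I$ integers, then $\sum_I c_I=\N^2(M)$.
\end{corollaryx}

\subsection{Discussion}
The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{BOST}.
We keep its plan, which is to reduce to spreads by additivity, and its rank--nullity observation (Lemma~\ref{lem:ends}).
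We replace its three substantial ingredients.

\subsubsection{The count of a spread}
The central fact is that $\N^2(\kk_I)=1$ for every finite spread $I$.
In \cite{BOST}, $\N^2$ is first identified with the signed barcode count (Proposition~4.3 there).
The nerve lemma then identifies the signed barcode count of $\kk_I$ with the Euler characteristic of the order complex of $I$ (Theorem~4.4).
Finally, an induction on minimal elements, with a second use of the nerve lemma, shows that this complex is contractible (Lemmas~A.2 and~A.8).

Lemma~\ref{lem:corner} replaces all of this.
The four terms of $\N^2(\kk_I)$ are the inclusion--exclusion count of the bottom-right corners of $I$, and a few lines show that there is only one such corner.
Corners are used in \cite{BOST} for other purposes, namely Betti tables and boundaries.
Their uniqueness can also be read off from the staircase description of spreads in \cite{ABENY}.

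\subsubsection{The existence of end-curves}
In \cite{BOST}, the decomposition into curves is deduced from Crawley-Boevey's classification of modules over string algebras \cite{CB}.
We construct one summand directly (Theorem~\ref{thm:curves}).
The idea of moving a pair of subspaces by images and preimages comes from the functorial filtrations of Gelfand and Ponomarev \cite{GP} and Ringel \cite{R75}; see also \cite{CdS}, and the elementary treatments of zigzags in \cite{R13,GU}.
Here it suffices to follow a single pair along a single path, so no filtration and no ordering of words is needed.

\subsubsection{The existence of the signed invariants}
For the hook decomposition and the interval Euler characteristic, \cite{BOST} uses the finiteness of two relative global dimensions \cite{BBH,AENY2}.
We use triangular matrices instead.
For the interval Euler characteristic, this rests on the known description of morphisms between spread representations (see \cite{BBH}), which we reprove.
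The resulting matrix factorization is a numerical counterpart of the Reedy structure studied by Aoki \cite{Aoki}, and we claim no novelty for it.

\subsubsection{Scope}
The tools of \cite{BOST} also apply to arbitrary finite lattices and to modules of infinite support.
Theorem~\ref{thm:main} concerns neither, and we do not treat them.
Nor do we revisit the results of \cite{BOST} on Betti tables and boundaries.
The proof of slice-monotonicity \cite[Theorem~B]{BOST} needs topology and string algebras only for the statements of our Lemma~\ref{lem:corner} and Theorem~\ref{thm:curves}, so it too becomes elementary.

\subsection{Structure of the paper}
Section~\ref{sec:background} fixes notation.
Section~\ref{sec:counts} constructs the end-curves and defines the counts.
Section~\ref{sec:properties} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:universal}.
Appendix~\ref{sec:appendix} checks that the signed invariants are well defined.

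\section{Background and notation}\label{sec:background}

\subsection{Poset representations}
Order $\Z^2$ coordinatewise, let $e_1=(1,0)$ and $e_2=(0,1)$, and let $\G\subseteq\Z^2$ be a product of two finite intervals.
A \emph{representation} $M$ of a poset $P$ is a functor from $P$ to finite dimensional $\kk$-vector spaces.
We write $\varphi^M_{p,q}:M_p\to M_q$ for its structure maps and $\rep(P)$ for the category of representations.

Extending by zero, we regard $M\in\rep(\G)$ as the bigraded $\kk[\x,\y]$-module $\bigoplus_{p\in\Z^2}M_p$, where $\x$ and $\y$ act on $M_p$ by $\varphi^M_{p,p+e_1}$ and $\varphi^M_{p,p+e_2}$.
From now on, \emph{module} means finite dimensional bigraded $\kk[\x,\y]$-module.

\subsection{Spreads and spread representations}
A non-empty subset $I$ of a poset is a \emph{spread} if it is \emph{convex} ($p\le q\le r$ and $p,r\in I$ imply $q\in I$) and \emph{connected} (any two of its points are joined by a sequence in $I$ with consecutive terms comparable).
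The representation $\kk_I$ is $\kk$ on $I$ and zero elsewhere, with identity maps inside $I$.
Every spread of $\G$ is a spread of $\Z^2$.
A spread of $\Z^2$ is a \emph{spread curve} if it contains no pair of points $p$, $p+(1,1)$.

Two families of spreads of $\G$ are the \emph{segments} $[a,b]=\{p:a\le p\le b\}$, for $a\le b$ in $\G$, and the \emph{hooks} $\langle a,b\langle\;=\{p\in\G:a\le p,\ b\not\le p\}$, for $a<b$ in $\G\cup\{\infty\}$.
Here $\infty$ is a new greatest element, and we set $M_\infty=0$.
A morphism $\kk_{\langle a,b\langle}\to M$ is determined by the image of $1$ in $M_a$, and the only constraint is that this vector maps to zero in $M_b$.
So, for $M\in\rep(\G)$,
\begin{equation}\label{eq:hook}
\Hom(\kk_{\langle a,b\langle},M)\cong\ker\varphi^M_{a,b}.
\end{equation}

\section{Counts for poset representations}\label{sec:counts}

\subsection{Counts from end-curves}
The following is the finite dimensional case of \cite[Theorem~3.4]{BOST}.

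\begin{theorem}\label{thm:curves}
A module $E$ with $\x\y E=0$ is a direct sum of modules $\kk_I$ with $I$ a spread curve.
\end{theorem}

\begin{proof}
By induction on the dimension, it suffices to split off one such summand when $E\ne0$.

\smallskip
\noindent\emph{Walking forward.}
Choose $p_0=(s,t)$ in the support of $E$ with $s-t$ minimal, so that $E_{p_0-e_1}=E_{p_0+e_2}=0$.
Put $A_0=E_{p_0}$ and $B_0=0$.
Given subspaces $B_i\subsetneq A_i\subseteq E_{p_i}$, take either of the steps
\[
(p_{i+1},A_{i+1},B_{i+1})=
\begin{cases}
(p_i+e_1,\ \x A_i,\ \x B_i) & \text{(right)},\\
(p_i-e_2,\ \y^{-1}A_i,\ \y^{-1}B_i) & \text{(down)},
\end{cases}
\]
provided that it gives $A_{i+1}\neq B_{i+1}$.
The preimages are taken in $E_{p_i-e_2}$.
The $p_i$ are distinct points of the support, so we reach an index $n$ at which neither step is allowed.
Two comparable points of the path $I=\{p_0,\dots,p_n\}$ share a row or a column, and the path runs straight between them.
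Hence $I$ is a spread curve.

\smallskip
\noindent\emph{Walking back.}
We choose vectors $v_i\in A_i$ and linear forms $f_i$ on $E_{p_i}$ with $f_i(v_i)=1$ and $f_i(B_i)=0$.

Since $\x A_n=\x B_n$, we can subtract an element of $B_n$ from any element of $A_n\setminus B_n$ to get $v_n\in A_n\setminus B_n$ with $\x v_n=0$.
This vector is not in $B_n+\y E_{p_n-e_2}$: if $v_n=b+\y w$ with $b\in B_n$, then $w\in\y^{-1}A_n=\y^{-1}B_n$, so $v_n\in B_n$.
We can therefore choose $f_n$ with $f_n(v_n)=1$, $f_n(B_n)=0$, and $f_n\circ\y=0$.
Now let $i=n-1,\dots,0$.
\begin{itemize}
\item If the step from $p_i$ goes right, choose $v_i\in A_i$ with $\x v_i=v_{i+1}$, and put $f_i=f_{i+1}\circ\x$.
\item If it goes down, put $v_i=\y v_{i+1}$, and choose $f_i$ vanishing on $B_i$ with $f_i\circ\y=f_{i+1}$.
This is possible because $\y$ induces an injection $E_{p_{i+1}}/B_{i+1}\to E_{p_i}/B_i$.
\end{itemize}
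In both cases $v_i\in A_i$, $f_i(B_i)=0$, and $f_i(v_i)=f_{i+1}(v_{i+1})=1$.

\smallskip
\noindent\emph{Splitting.}
We claim that the $v_i$ and the $f_i$ define morphisms $v:\kk_I\to E$ and $f:E\to\kk_I$.
They commute with the arrows inside $I$ by construction.
It remains to check that arrows leaving $I$ kill the $v_i$, and that the $f_i$ kill arrows entering $I$.
\begin{itemize}
\item If $p_i+e_1\notin I$, then $i=n$ or $v_i=\y v_{i+1}$, so $\x v_i=0$.
\item If $p_i+e_2\notin I$, then $i=0$ or $v_i=\x v_{i-1}$, so $\y v_i=0$.
\item If $p_i-e_2\notin I$, then $i=n$ or $f_i=f_{i+1}\circ\x$, so $f_i\circ\y=0$.
\item If $p_i-e_1\notin I$, then $i=0$ or $f_i=f_{i-1}\circ\y$, so $f_i\circ\x=0$.
\end{itemize}
In each line, the first alternative is covered by the choice of $p_0$, $v_n$, or $f_n$, and the second by $\x\y E=0$.
Since $f\circ v$ is the identity, $\kk_I$ is a summand of $E$.
\end{proof}

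\begin{definition}
For a module $M$, let $\Mb=M/\x\y M$ and $\Md=\{m\in M:\x\y m=0\}$.
Both are annihilated by $\x\y$.
The counts $\N^{\mathrm{Bth}}(M)$ and $\N^{\mathrm{Dth}}(M)$ are the numbers of spread curves in a decomposition of $\Mb$ and of $\Md$, respectively.
\end{definition}

These curves are the \emph{birth-curves} and, after a translation by $(1,1)$, the \emph{death-curves} of \cite{BOST}.
The proof of Theorem~\ref{thm:main} applies to any choice of decomposition, so it also shows that the two numbers do not depend on this choice.

\subsection{Counts from invariants in the literature}
Each signed invariant is specified by a family $\Scal$ of spreads of $\G$ and by an integer $\alpha_I(M)$ for each $I\in\Scal$ and $M\in\rep(\G)$:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{clll}
 & count & $\Scal$ & $\alpha_I(M)$\\ \hline
(a) & $\N^{\mathrm{gen.pers.diag.}}$ & all spreads & $\rank(\lim M|_I\to\colim M|_I)$\\
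(b) & $\N^{\mathrm{sign.barc.}}$ & segments & $\rank\varphi^M_{a,b}$, where $I=[a,b]$\\
(c) & $\N^{\mathrm{hook.dec.}}$ & hooks & $\dim\Hom(\kk_I,M)$\\
(d) & $\N^{\mathrm{int.Eul.char.}}$ & all spreads & $\dim\Hom(\kk_I,M)$\\
(e) & $\N^{\mathrm{int.dec.repl.}}$ & all spreads & multiplicity of $\kk_I|_{I^*}$ in $M|_{I^*}$
\end{tabular}
\end{center}
In (e), the multiplicity is the largest number of copies that split off as a direct summand.
The full subposet $I^*\subseteq I$ consists of the essential vertices of \cite{AENY}, for a fixed $*\in\{\mathrm{ss},\mathrm{cc},\mathrm{tot}\}$.
We use only that $I^*$ contains all minimal and all maximal elements of $I$.

\begin{definition}
In each of the cases (a)--(e), the \emph{signed invariant} of $M$ is the unique family of integers $(c_J)_{J\in\Scal}$ such that
\begin{equation}\label{eq:signed}
\alpha_I(M)=\sum_{J\in\Scal}c_J\,\alpha_I(\kk_J)\qquad\text{for all }I\in\Scal.
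\end{equation}
The corresponding count of $M$ is $\sum_J c_J$.
\end{definition}

These are the definitions of \cite[Section~3.4]{BOST}.
Existence and uniqueness of the $c_J$ are known, and we include a proof in Appendix~\ref{sec:appendix}.

\begin{remark}
Cases (c) and (d) can also be defined by an identity $[M]=\sum_J c_J[\kk_J]$ in a relative Grothendieck group.
The relations of that group come from the sequences on which every $\Hom(\kk_I,-)$, $I\in\Scal$, is exact.
Such an identity therefore implies \eqref{eq:signed}, and gives the same coefficients.
\end{remark}

\section{Properties of counts}\label{sec:properties}

\subsection{The two-parameter count}
Clearly $\N^2$ is additive on direct sums.

\begin{lemma}\label{lem:corner}
Every finite spread $I\subseteq\Z^2$ satisfies $\N^2(\kk_I)=1$.
\end{lemma}

\begin{proof}
Let $X=\{p\in I:p+e_1\in I\}$ and $Y=\{p\in I:p-e_2\in I\}$.
The module $\kk_I$ has a basis indexed by $I$.
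The subspace $\y\kk_I$ is spanned by the basis vectors indexed by $Y$, while $\x$ sends those indexed by $X$ to distinct basis vectors and kills the rest.
Hence
\[
\N^2(\kk_I)=|I|-|X|-|Y|+|X\cap Y|=|I\setminus(X\cup Y)|.
\]
So we are counting the \emph{corners} of $I$: the points $p\in I$ with $p+e_1\notin I$ and $p-e_2\notin I$.
A point $(s,t)\in I$ with $s-t$ maximal is a corner.

For uniqueness, let $p=(s,t)$ be any corner, and let $Q=\{(s',t'):s'\le s,\ t'\ge t\}$.
Suppose that $r=(s',t')\in I$ is comparable to some $q\in Q$.
If $r\ge q$, then $t'\ge t$, and $s'>s$ would give $p\le p+e_1\le r$.
If $r\le q$, then $s'\le s$, and $t'<t$ would give $r\le p-e_2\le p$.
Convexity excludes both, so $r\in Q$.
As $I$ is connected and $p\in Q$, it follows that $I\subseteq Q$.
Thus $s$ is the largest first coordinate and $t$ the smallest second coordinate occurring in $I$, which determines $p$.
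\end{proof}

\begin{lemma}[{\cite[Lemma~4.2]{BOST}}]\label{lem:ends}
Every module $M$ satisfies $\N^2(\Mb)=\N^2(M)=\N^2(\Md)$.
\end{lemma}

\begin{proof}
Viewing $\x$, $\y$, and $\x\y$ as operators on $M$, rank--nullity gives
\begin{align*}
\N^2(M)&=\dim\coker\x+\dim\coker\y-\dim\coker\x\y\\
&=\dim\ker\x+\dim\ker\y-\dim\ker\x\y .
\end{align*}
Passing to $\Mb$ does not change the three cokernels, and passing to $\Md$ does not change the three kernels.
\end{proof}

\subsection{The signed invariants preserve ranks}
The next fact is known \cite{BOO,AENY}.

\begin{lemma}\label{lem:ranks}
In each of the cases \textup{(a)--(e)}, equation \eqref{eq:signed} implies that
\[
\rank\varphi^M_{a,b}=\sum_J c_J\rank\varphi^{\kk_J}_{a,b}\qquad\text{for all }a\le b\text{ in }\G.
\]
\end{lemma}

\begin{proof}
It suffices to write the function $M\mapsto\rank\varphi^M_{a,b}$ as a linear combination of the functions $\alpha_I$.
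In (a) and (b) it is $\alpha_{[a,b]}$, since the limit and colimit over $[a,b]$ are $M_a$ and $M_b$.
In (c) and (d) it is $\alpha_{\langle a,\infty\langle}-\alpha_{\langle a,b\langle}$ by \eqref{eq:hook}, with the second term omitted when $a=b$.

In (e) it is again $\alpha_{[a,b]}$.
Indeed, $P=[a,b]^*$ has least element $a$ and greatest element $b$.
Write $M|_P\cong(\kk_P)^m\oplus L$ with $m$ maximal.
If $\varphi^L_{a,b}\neq0$, choose $v\in L_a$ and a form $f$ on $L_b$ with $f(\varphi^L_{a,b}v)=1$.
The vectors $\varphi^L_{a,p}v$ and the forms $f\circ\varphi^L_{p,b}$ then split off another copy of $\kk_P$, a contradiction.
So $\rank\varphi^M_{a,b}=m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:universal}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M\in\rep(\G)$.

\smallskip
\noindent\emph{The five signed counts.}
We have $\dim\x^i\y^jM=\sum_a\rank\varphi^M_{a,a+(i,j)}$, where $a$ runs over the points such that $a$ and $a+(i,j)$ lie in $\G$.
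So $\N^2$ is a fixed linear combination of ranks of structure maps.
Lemmas~\ref{lem:ranks} and~\ref{lem:corner} give
\[
\N^2(M)=\sum_J c_J\,\N^2(\kk_J)=\sum_J c_J .
\]

\noindent\emph{The two counts of curves.}
By Theorem~\ref{thm:curves}, the modules $\Mb$ and $\Md$ are direct sums of modules $\kk_I$ with $I$ a spread curve.
Each summand contributes $1$ to $\N^2$, by Lemma~\ref{lem:corner}.
With Lemma~\ref{lem:ends}, this gives
\[
\N^{\mathrm{Bth}}(M)=\N^2(\Mb)=\N^2(M)=\N^2(\Md)=\N^{\mathrm{Dth}}(M).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
The invariant $\alpha$ takes the same value on $M\oplus\bigoplus_{c_I<0}\kk_I^{-c_I}$ and on $\bigoplus_{c_I>0}\kk_I^{c_I}$.
Hence so does $\N^2$, and Lemma~\ref{lem:corner} gives the result.
\end{proof}

\appendix

\section{Proofs of known results}\label{sec:appendix}

\begin{proposition}
In each of the cases \textup{(a)--(e)}, the matrix $H=(\alpha_I(\kk_J))_{I,J\in\Scal}$ has determinant $1$.
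Hence \eqref{eq:signed} has a unique integer solution.
\end{proposition}

\begin{proof}
Call a matrix \emph{unitriangular} for a partial order on its index set if its diagonal entries are $1$ and its $(i,j)$ entry vanishes unless $i\le j$.
Such a matrix has determinant $1$.

\smallskip
\noindent\emph{Cases \textup{(a)}, \textup{(b)}, and \textup{(e)}.}
Here $H_{I,J}=1$ if $I\subseteq J$.
Otherwise, by convexity, $J$ misses a minimal or a maximal element of $I$.
Then $\kk_J$ vanishes at that point, and $H_{I,J}=0$.
So $H$ is unitriangular for inclusion.

\smallskip
\noindent\emph{Case \textup{(c)}.}
Let $I=\langle a,b\langle$ and $J=\langle a',b'\langle$.
By \eqref{eq:hook}, $H_{I,J}$ is $1$ if $a\in J$ and $b\notin J$, and is $0$ otherwise.
This condition holds when $I=J$, and it implies $a\ge a'$ and $b\ge b'$.
So $H$ is unitriangular for the reverse product order on the pairs $(a,b)$.

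\smallskip
\noindent\emph{Case \textup{(d)}.}
A morphism $\kk_I\to\kk_J$ is a function $\lambda:\G\to\kk$ that vanishes off $I\cap J$ and satisfies $\lambda(p)=\lambda(q)$ whenever $p\le q$, $p\in I$, and $q\in J$.
The last condition says that $\lambda$ is constant on each connected component $K$ of $I\cap J$, and is zero on $K$ unless $K$ is down-closed in $I$ and up-closed in $J$.
Each component is a spread.
Conversely, a spread that is a down-closed subset of $I$ and an up-closed subset of $J$ is a component, since it contains every point of $I\cap J$ comparable to one of its own points.

Thus $H_{I,J}$ is the number of such spreads.
In other words $H=DU$, where $D_{I,K}=1$ if $K$ is a down-closed subset of $I$, $U_{K,J}=1$ if $K$ is an up-closed subset of $J$, and all other entries are $0$.
The matrix $D$ is unitriangular for reverse inclusion, and $U$ for inclusion.
\end{proof}

\begin{thebibliography}{99}

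\bibitem{Aoki}
T.~Aoki.
Interval endomorphism algebras of posets: Reedy structure, combinatorics, and homological theory.
arXiv:2609.15927, 2026.

\bibitem{ABENY}
H.~Asashiba, M.~Buchet, E.~G. Escolar, K.~Nakashima, and M.~Yoshiwaki.
On interval decomposability of 2D persistence modules.
arXiv:1812.05261, 2018.

\bibitem{AENY}
H.~Asashiba, E.~G. Escolar, K.~Nakashima, and M.~Yoshiwaki.
On approximation of 2D persistence modules by interval-decomposables.
arXiv:1911.01637, 2019.

\bibitem{AENY2}
H.~Asashiba, E.~G. Escolar, K.~Nakashima, and M.~Yoshiwaki.
Approximation by interval-decomposables and interval resolutions of persistence modules.
\emph{J. Pure Appl. Algebra}, 227, 2023.

\bibitem{BBS}
U.~Bauer, T.~Br\"ustle, and L.~Scoccola.
An algebraic introduction to persistence.
arXiv:2604.07022, 2026.

\bibitem{BBH}
B.~Blanchette, T.~Br\"ustle, and E.~J. Hanson.
Homological approximations in persistence theory.
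\emph{Canad. J. Math.}, 76, 2024.

\bibitem{BOO}
M.~B. Botnan, S.~Oppermann, and S.~Oudot.
Signed barcodes for multi-parameter persistence via rank decompositions and rank-exact resolutions.
arXiv:2107.06800, 2021.

\bibitem{BOOS}
M.~B. Botnan, S.~Oppermann, S.~Oudot, and L.~Scoccola.
On the bottleneck stability of rank decompositions of multi-parameter persistence modules.
\emph{Adv. Math.}, 451, 2024.

\bibitem{BOST}
T.~Br\"ustle, S.~Oudot, L.~Scoccola, and H.~Thomas.
Counts and end-curves in two-parameter persistence.
arXiv:2505.13412, 2025.

\bibitem{CdS}
G.~Carlsson and V.~de~Silva.
Zigzag persistence.
\emph{Found. Comput. Math.}, 10, 2010.

\bibitem{CB}
W.~Crawley-Boevey.
Classification of modules for infinite-dimensional string algebras.
\emph{Trans. Amer. Math. Soc.}, 370, 2018.

\bibitem{EK}
E.~G. Escolar and W.~Kim.
Barcoding invariants and their comparison.
arXiv:2412.04995, 2024.

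\bibitem{GU}
W.~L. Gan and N.~Upegui Keagy.
On interval decomposition of persistence modules.
arXiv:2507.01303, 2025.

\bibitem{GP}
I.~M. Gelfand and V.~A. Ponomarev.
Indecomposable representations of the Lorentz group.
\emph{Russian Math. Surveys}, 23, 1968.

\bibitem{KM}
W.~Kim and F.~M\'emoli.
Generalized persistence diagrams for persistence modules over posets.
\emph{J. Appl. Comput. Topol.}, 5, 2021.

\bibitem{R75}
C.~M. Ringel.
The indecomposable representations of the dihedral 2-groups.
\emph{Math. Ann.}, 214, 1975.

\bibitem{R13}
C.~M. Ringel.
The representations of quivers of type $\mathbb{A}_n$. A fast approach.
arXiv:1304.5720, 2013.

\end{thebibliography}

\end{document}
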